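\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Finite holonomy and positivity of foliated canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

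\begin{document}

\begin{abstract}
Let $\cF$ be a foliation of any rank on a projective manifold, neither algebraically integrable nor uniruled. We prove that $K_\cF$ stays pseudo-effective after subtracting an explicit multiple of each invariant divisor whose leaves are algebraic, with finite holonomy and linear saddle singularities. The same method gives a Darboux--Jouanolou theorem in arbitrary codimension and a global stability theorem for normal crossing leaves with recurrent holonomy. For minimal foliations of rank one we bound the volume from below in terms of their linear singular points with integer weights, independently of the Cartier index and of the genus of the leaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program for foliations rests on an algebraicity criterion. By the work of Bogomolov--McQuillan, Bost, and Campana--P\u{a}un \cite{BM16,Bos01,CP19}, negativity of the cotangent sheaf $\Omega_\cF$ forces the leaves of $\cF$ to be algebraic and rationally connected. This is the source of the rational curves in the foliated cone theorem. In rank one the program has been carried out on threefolds in \cite{CS20} and extended to generalized foliated quadruples in \cite{Li25}. See \cite{Li26,CS26} for later developments.

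Once a minimal model is reached, this criterion has nothing more to say, and two basic questions remain. The first is how to recognize algebraic leaves when $K_\cF$ is positive. It goes back to Darboux and Poincar\'e, and an algorithm for plane foliations has recently been given in \cite{PP26}. The second is how positive $K_\cF$ must be, and in particular whether its volume is bounded from below. The boundedness results of \cite{HL21} fix the Hilbert function, and the results on volumes in \cite{HJLL24} concern algebraically integrable foliations whose leaves have controlled volume.

In this paper we show that the two questions are linked. Each algebraic leaf with finite holonomy, and each singular point with a full set of local first integrals, uses up a definite amount of the positivity of $K_\cF$. If they use more than is available, then the foliation is algebraically integrable.

\subsection{Main results}
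Let $X$ be a smooth projective variety of dimension $n$ with a very ample divisor $H$, and let $\cF$ be a foliation of rank $r$ on $X$. Roughly speaking, a \emph{stable leaf} is an algebraic leaf with finite holonomy whose closure $A$ meets the singular locus only in linear saddles. Its \emph{conductance} is
\[
c(A)=h\cdot\deg B,
\]
where $h$ is the order of the holonomy group and $B$ is the divisor of saddles on $A$, weighted by their eigenvalue ratios. See Definition~\ref{def:stable}. In rank one, $c(A)$ does not involve the degree or the genus of $A$. A prime divisor is \emph{stable of conductance $c$} if its general leaf is.

\begin{theorem}\label{thm:psef}
Assume that $\cF$ is not algebraically integrable. Let $T_1,\dots,T_k$ be distinct stable prime divisors, of conductances $c_1,\dots,c_k$. Then every $c_i$ is positive, and the following hold for $R=\sum_i T_i/c_i$.
\begin{enumerate}
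\item For every movable curve class $\alpha$ we have $\mu_{\alpha,\max}(\Omega_\cF)\ge R\cdot\alpha$.
\item If $\cF$ is not uniruled, which is automatic when $r=1$, then $K_\cF-R$ is pseudo-effective.
\end{enumerate}
\end{theorem}

For $R=0$ this is the known criterion, see \cite{CP19} and \cite[\S8]{Dru18}. The divisor $R$ cannot be replaced by a larger multiple of itself (Example~\ref{ex:sharp}). On surfaces the theorem gives a bound of the kind sought by Poincar\'e.

\begin{corollary}\label{cor:surface}
Let $\cF$ be a foliation without rational first integral on a smooth projective surface. Let $C$ be a smooth invariant curve whose holonomy group has finite order $h$. Assume that the singularities of $\cF$ on $C$ are reduced and have two nonzero eigenvalues. Then $C^2<0$, and for every nef divisor $L$,
\[
L\cdot C\le h\,|C^2|\,(K_\cF\cdot L).
\]
\end{corollary}

By Jouanolou's theorem \cite{Jou78}, a foliation of codimension one with infinitely many algebraic leaves is algebraically integrable. In higher codimension even a Zariski dense set of compact leaves is not enough (Example~\ref{ex:dense}). Our second result restores the statement for stable leaves, with no condition on their degrees.

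\begin{theorem}\label{thm:jouanolou}
Assume that $\cF$ is not algebraically integrable, and let $c>0$. Then the union of all stable leaves of conductance at most $c$ is not Zariski dense in $X$. If $X=\PP^n$ and $\cF$ has rank one and degree $d$, then this union lies on a hypersurface of degree at most $n(d-1)c$.
\end{theorem}

One smooth compact leaf with finite holonomy forces algebraic integrability, cf.\ \cite{Per01}. Suspensions show that ``finite'' cannot be replaced by ``infinite cyclic'', and compact leaves with abelian holonomy are studied in \cite{CLPT18}. We prove that normal crossing leaves are more rigid. An invariant subvariety is \emph{semistable} if, locally along it, $\cF$ looks like a semistable degeneration (Definition~\ref{def:semistable}). Such a subvariety has a holonomy group, which also records the return maps around the cycles of its dual graph.

\begin{theorem}\label{thm:recurrent}
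Let $D\subset X$ be a semistable invariant subvariety with holonomy group $G$. Assume that the normalization of each component of $D$ has finite holonomy, and that $G$ is virtually abelian of rank at most $2$. Then $G$ is finite and $\cF$ is algebraically integrable.
\end{theorem}

For instance, consider a cycle of invariant curves on a projective surface, each with trivial holonomy, whose only singular points are nodes with local first integral $xy$. Then the return map of the cycle has finite order. This is a global phenomenon: on a germ of surface along the cycle, any return map can be obtained by gluing.

Our last result concerns volumes. Let $\cF$ have rank one. We say that a smooth point $p\in X$ is an \emph{integrable singularity of weight at most $w$} if, in analytic coordinates at $p$, the foliation is generated by $\sum_i a_ix_i\partial_{x_i}$ for integers $a_i$ with $0<|a_i|\le w$.

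\begin{theorem}\label{thm:volume}
Let $X$ be a projective variety of dimension $n\geq 2$ with quotient singularities, and let $\cF$ be an lc foliation of rank one with $K_\cF$ nef. Let $p_1,\dots,p_N$ be distinct integrable singularities, of weights at most $w_1,\dots,w_N$, which lie on no $K_\cF$-trivial invariant curve. Put
\[
\nu=\max\{n,6\},\qquad \epsilon_j=\frac{1}{2w_j(2\nu+1)}.
\]
Then $K_\cF\cdot\Gamma\ge\sum_j\epsilon_j\mult_{p_j}\Gamma$ for every curve $\Gamma\subset X$, and
\[
K_\cF^n\ge\sum_{j=1}^N\epsilon_j^n .
\]
\end{theorem}

Here the leaves may be algebraic or transcendental. For a family of stable curves over a curve, a linear bound on the number of nodes in terms of $K_\cF^2$ follows from the slope inequality of Xiao and Cornalba--Harris \cite{Xia87,CH88}. Theorem~\ref{thm:volume} gives such a bound, with a weaker constant, in every dimension and without a fibration.

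These results do not settle the two questions above in full. We obtain no lower bound for the volume of a foliation without integrable singularities, and no algorithm for Poincar\'e's problem in dimension three. The finiteness of holonomy is essential to our method.

\subsection{Idea of the proof}
We start as in \cite{BM16,Bos01,CP19}. If $\cF$ is not algebraically integrable, then there are polynomials of degree $m$ on $X\times X$ whose restrictions to the graph of $\cF$ vanish along the diagonal to order $b$, with $b/m$ arbitrarily large. Their leading terms $\sigma$ are sections of $\Sym^b\Omega_\cF$ with a comparatively small twist.

The new step is that $\sigma$ must vanish to order proportional to $b$ along each stable leaf $A$. We let a nearby leaf degenerate to $A$, and expand the polynomial in the parameter of the degeneration. The first nonzero coefficient, say the $k$-th, is a section on a finite cover of $A$. It has a zero of order $b$, while its polar divisor has degree at most $k\,c(A)$. Hence $k$ is at least about $b/c(A)$. This gives Theorems~\ref{thm:psef} and~\ref{thm:jouanolou}.

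For a normal crossing leaf, the orders $k$ form an almost superharmonic function on the dual graph of the holonomy cover. The number $1/c(A)$ is then replaced by the effective resistance of this graph, which is infinite when the graph is recurrent. For Theorem~\ref{thm:volume} we use the same estimate on the annuli in which the leaves pass near $p_j$.

The passage from compact curves with positive self-intersection to algebraicity is in the spirit of Nori \cite{Nor83} and Bost--Charles \cite{BC22}. The treatment of dual graphs as electrical networks follows Zhang's work on degenerating algebraic curves \cite{Zha93}.

\section{Preliminaries}

We work over $\C$. Until Section~\ref{sec:volume}, $X$ is a smooth projective variety of dimension $n$, $H$ is very ample, and $\cF$ is a foliation of rank $r\ge1$ and codimension $q=n-r\ge1$. We write $\Omega_\cF=T_\cF^*$ and $X^0=X\setminus\Sing\cF$. We call $\cF$ \emph{uniruled} if a general point of $X$ lies on a rational curve tangent to $\cF$.

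\subsection{Stable leaves and semistable subvarieties}

\begin{definition}\label{def:stable}
Let $\pi:Y\to X$ be a birational morphism from a smooth projective variety. A smooth irreducible closed subvariety $A\subset Y$ of dimension $r$, not contained in $\Exc\pi$, is a \emph{stable leaf} of $\cF$ if the following hold.
\begin{enumerate}
\item At each point of $A$ there are analytic coordinates $x_1,\dots,x_r,u_1,\dots,u_q$ with $A=\{u=0\}$, in which $\pi^{-1}\cF$ is defined by the multivalued first integrals
\begin{equation}\label{eq:model}
u_j\prod_{i=1}^r x_i^{\lambda_{ij}}\quad(1\le j\le q),\qquad \lambda_{ij}\in\Q_{\ge0}.
\end{equation}
\item The holonomy group of the leaf $A^\circ=A\setminus\Sing\pi^{-1}\cF$ has finite order $h$.
\end{enumerate}
Let $B$ be the $\Q$-divisor on $A$ given locally by $\sum_i(\max_j\lambda_{ij})\{x_i=0\}$. It is well defined, because the $\lambda_{ij}$ are up to sign the eigenvalues of the residues of the Bott connection on the normal bundle of $A$. We have $A^\circ=A\setminus\Supp B$. Put
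\[
c(A)=h\,B\cdot(\pi^*H)^{r-1},\qquad d(A)=h\,A\cdot(\pi^*H)^r .
\]
We call $c(A)$ the \emph{conductance} of $A$. When we regard $A$ as a subset of $X$, we mean $\pi(A)$.

A prime divisor $T\subset X$ is \emph{stable of conductance $c$} if a general point of $T$ lies in $\pi(A^\circ\setminus\Exc\pi)$ for a stable leaf $A$ with $c(A)=c$, and $d(A)$ does not depend on the point.
\end{definition}

\begin{definition}\label{def:semistable}
A connected closed subvariety $D\subset X$ is a \emph{semistable invariant subvariety} if at each point of $D$ there are analytic coordinates $x_0,\dots,x_r,z_2,\dots,z_q$ and an integer $0\le l\le r$ such that the map
\begin{equation}\label{eq:semistable}
\Phi=(x_0\cdots x_l,z_2,\dots,z_q)
\end{equation}
defines $\cF$, and $D=\Phi^{-1}(0)$.
\end{definition}

On a small polydisc, $\Phi$ has connected fibres and is a submersion at the general points of $D$. So every germ of holomorphic first integral is a function of $\Phi$. It follows that two germs of the form \eqref{eq:semistable} at the same point differ by a unique element of $\Diff(\C^q,0)$. The germ of $\Phi$ at a nearby point of $D$ is again of this form. Analytic continuation along $D$ therefore defines a representation $\pi_1(D)\to\Diff(\C^q,0)$. Its image $G$ is the \emph{holonomy group} of $D$, and its kernel defines the \emph{holonomy cover} $\widetilde D\to D$. The holonomy of the normalization of a component is the image in $G$ of its fundamental group.

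\subsection{Results from the literature}

\begin{theorem}\label{thm:slopes}
Let $\alpha$ be a movable curve class on $X$.
\begin{enumerate}
\item \cite{GKP16} For a reflexive sheaf $\mathcal E$ we have $\mu_{\alpha,\max}(\Sym^{[b]}\mathcal E)\le b\,\mu_{\alpha,\max}(\mathcal E)$.
\item \cite{CP19} If $\mu_{\alpha,\max}(T_\cF)>0$, then $\cF$ is uniruled.
\item \cite{BDPP13} A divisor is pseudo-effective if it has non-negative degree on all movable curve classes.
\end{enumerate}
\end{theorem}

Statement (2) is \cite[Theorem 1.1]{CP19} applied to the maximal destabilizing subsheaf of $T_\cF$, which is closed under the Lie bracket when its slope is positive.

\begin{theorem}[Waldschmidt, Skoda \cite{Wal77,Sko77}]\label{thm:WS}
Suppose that a hypersurface of degree $k$ in $\PP^n$ has multiplicity at least $\mu>0$ at every point of a finite set. Then this set lies on a hypersurface of degree at most $nk/\mu$.
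\end{theorem}

We will also use the following elementary fact. Let $E$ be a smooth projective variety of dimension $r$, and let $\phi:E\to X$ be a morphism which is an immersion at $y$. Then every effective $\Q$-divisor $\Theta$ on $E$ satisfies
\begin{equation}\label{eq:mult}
\mult_y\Theta\le\Theta\cdot(\phi^*H)^{r-1}.
\end{equation}
Indeed, the multiplicity of a projective variety at a point is at most its degree.

\subsection{Electrical networks}\label{ss:networks}
Consider a connected locally finite graph with symmetric conductances $c_{EE'}\ge0$, positive exactly on the edges. Its Laplacian is
\[
\Delta f(E)=\sum_{E'}c_{EE'}\bigl(f(E)-f(E')\bigr).
\]
Fix a vertex $E_0$ and a finite connected proper set of vertices $S$ containing $E_0$. There is a unique function $g_S$ which vanishes outside $S$ and satisfies $\Delta g_S=\delta_{E_0}$ on $S$. It is non-negative, and $g_S(E_0)$ is the effective resistance between $E_0$ and the complement of $S$. An infinite network is \emph{recurrent} if $\sup_S g_S(E_0)=\infty$.

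The lattices $\Z$ and $\Z^2$ are recurrent. Among networks of bounded valency whose conductances take finitely many values, recurrence is invariant under quasi-isometry. See \cite[Chapter 2]{LP16}.

\section{Leading terms}

\subsection{The graph of a foliation}
Let $\Lambda\subset X^0\times X^0$ be the germ, along the diagonal, of the set of pairs of points lying in the same plaque. It is a connected complex manifold of dimension $n+r$, in which the diagonal has normal bundle $T_\cF|_{X^0}$. Let $Z\subset X\times X$ be its Zariski closure, which is irreducible.

A \emph{test section of degree $m\ge1$} is a section $s$ of $\cO_X(mH)\boxtimes\cO_X(mH)$ which does not vanish identically on $Z$. Let $b=b(s)$ be the order of vanishing of $s|_\Lambda$ along the diagonal. Since $\Sing\cF$ has codimension at least two, the leading term of $s|_\Lambda$ extends to a nonzero section
\[
\sigma=\sigma(s)\in H^0\bigl(X,\Sym^{[b]}\Omega_\cF\otimes\cO_X(2mH)\bigr).
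\]
Fix an integer $e\ge0$ and an injection $\Omega_\cF\hookrightarrow\cO_X(eH)^{\oplus r}$. It turns $\sigma$ into a tuple of $\binom{b+r-1}{r-1}$ sections of $(eb+2m)H$, not all zero. At a point $y\in X^0$ each of them has multiplicity at least $\mult_y\sigma$. Hence
\begin{equation}\label{eq:upper}
\mult_y\sigma\le(eb+2m)H^n .
\end{equation}

The next lemma is the usual algebraicity argument \cite{Bos01,CP19}.

\begin{lemma}\label{lem:siegel}
If $\cF$ is not algebraically integrable, then there is a sequence of test sections with $b/m\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $b\le Cm$ for all test sections. Let $V_m$ be the space of restrictions to $Z$ of sections of $\cO_X(mH)\boxtimes\cO_X(mH)$. Filtering $V_m$ by $b$, we get
\[
\dim V_m\le\sum_{b\le Cm}\binom{b+r-1}{r-1}\,h^0\bigl(X,(eb+2m)H\bigr)=O(m^{n+r}).
\]
So $\dim Z\le n+r$. The fibre of the first projection $Z\to X$ over a general point $x$ then has dimension at most $r$. It contains a plaque through $x$, so the leaf through $x$ is algebraic.
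\end{proof}

\subsection{Restriction to an arc}\label{ss:arc}
Fix a test section $s$ and a point $y\in X^0$. Let $\gamma:(\C,0)\to(X,y)$ be an arc with general tangent vector, so that $\ord_t\sigma(\gamma(t))=\mult_y\sigma$. Let $\Phi:(X,y)\to(\C^q,0)$ be a submersion defining $\cF$, and put
\begin{equation}\label{eq:W}
W=\{(t,x)\mid\Phi(x)=\Phi(\gamma(t))\},\qquad P(t,x)=s(\gamma(t),x).
\end{equation}
After trivializing $\gamma^*\cO_X(H)$, we regard $P$ as a section of the pullback of $\cO_X(mH)$ to $W$. Choose coordinates $(t,\zeta)$ on $W$ in which the graph of $\gamma$ is $\{\zeta=0\}$. Then
\[
P(t,\zeta)=\sigma(\gamma(t))(\zeta)+O(|\zeta|^{b+1}).
\]
Write $P=t^kP_k(\zeta)+O(t^{k+1})$ with $P_k\ne0$. Comparing the two expansions gives
\begin{equation}\label{eq:arc}
k\le\mult_y\sigma,\qquad \mult_yP_k\ge b .
\end{equation}
The next two propositions bound $k$ from below by continuing $W$ along the special fibre.

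\subsection{Vanishing along stable leaves}

\begin{proposition}\label{prop:stable}
Let $A\subset Y$ be a stable leaf, and let $y\in A^\circ\setminus\Exc\pi$, regarded as a point of $X^0$. Then every test section satisfies
\[
b\le c(A)\mult_y\sigma+d(A)\,m .
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} We first continue $P_k$. Let $\widetilde A^\circ\to A^\circ$ be the holonomy cover, which is connected of degree $h$, and choose a point over $y$. The germ $\Phi$ continues to a single-valued family of germs of submersions $\Phi_a$, for $a\in\widetilde A^\circ$, which define $\pi^{-1}\cF$. The equations $\Phi_a(x)=\Phi(\gamma(t))$ extend $W$ to a germ of manifold along $\widetilde A^\circ$, smooth over the $t$-disc, and $s(\gamma(t),\pi(x))$ extends $P$. Since $\widetilde A^\circ$ is connected, $P$ is divisible by $t^k$ everywhere. So $P_k$ extends to a nonzero holomorphic section of the pullback of $\cO_X(mH)$ to $\widetilde A^\circ$.

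\medskip
\textit{Step 2.} We bound the growth of $P_k$ near $\Supp B$. Take coordinates as in \eqref{eq:model}, and cover the part of $A^\circ$ in a small polydisc by finitely many simply connected sectors. On each sheet over a sector, $\Phi_a$ is the composition of a branch of \eqref{eq:model} with a fixed element of $\Diff(\C^q,0)$. Hence on this sheet $W$ is given by
\[
u_j=f_j(t)\prod_i x_i^{-\lambda_{ij}}\qquad(1\le j\le q),
\]
where the $f_j$ are holomorphic germs with $f_j(0)=0$.

In a local trivialization write $P=\sum_{l,\beta}p_{l,\beta}(x)\,t^lu^\beta$, with $p_{l,\beta}$ holomorphic on the polydisc. After substitution, only the finitely many terms with $l+|\beta|\le k$ contribute to the coefficient of $t^k$. Therefore
\begin{equation}\label{eq:growth}
|P_k(x)|\le C\prod_i|x_i|^{-k\max_j\lambda_{ij}}.
\end{equation}

\medskip
\textit{Step 3.} Let $Q$ be the product of the $h$ branches of $P_k$. It is a nonzero holomorphic section of $hm\,\pi^*H$ on $A^\circ$. By \eqref{eq:growth} it is meromorphic on $A$, and $\Theta=\operatorname{div}Q+hkB$ is effective. By \eqref{eq:arc} we have $\mult_y\Theta\ge b$. Now \eqref{eq:mult} gives
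\[
b\le\Theta\cdot(\pi^*H)^{r-1}=d(A)\,m+c(A)\,k,
\]
and we conclude since $k\le\mult_y\sigma$.
\end{proof}

\subsection{Vanishing along semistable subvarieties}
Let $D$ be a semistable invariant subvariety such that the normalization of each component has finite holonomy. Then the irreducible components of $\widetilde D$ are compact. We take them as the vertices of a network. For $E\ne E'$ we put
\[
c_{EE'}=(E\cap E')\cdot H^{r-1},
\]
where $H$ also denotes its pullback to $\widetilde D$. Let $y$ be a smooth point of $D$. Choose a point of $\widetilde D$ over it, again denoted by $y$, and let $E_0$ be the component through this point.

\begin{proposition}\label{prop:network}
Let $S$ be a finite connected proper set of vertices containing $E_0$. Then every test section satisfies
\[
\mult_y\sigma\ge g_S(E_0)\,b-C_S\,m,\qquad\text{where }C_S=\sum_{E\in S}g_S(E)\,(E\cdot H^r).
\]
\end{proposition}

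\begin{proof}
\textit{Step 1.} We continue $W$ along the components in $S$. Choose an open neighbourhood $U$ of $D$ which deformation retracts onto $D$, and extend $\widetilde D\to D$ to a covering $\widetilde U\to U$. Let $K\subset\widetilde D$ be the union of the components in $S$. It is compact and connected. The continuation of $\Phi$ along $\widetilde D$ is single-valued, so it defines a holomorphic map $\Phi$ on a neighbourhood of $K$ in $\widetilde U$. Define $W$ and $P$ near $\{0\}\times K$ by \eqref{eq:W}.

Cover $K$ by finitely many charts as in \eqref{eq:semistable}. In each of them, $W$ has equations
\[
x_0\cdots x_l=f_1(t),\qquad z_j=f_j(t)\quad(2\le j\le q),
\]
where $f=\psi\circ\Phi\circ\gamma$ for some $\psi\in\Diff(\C^q,0)$. As $\gamma'(0)$ is general, $f_1'(0)\ne0$ in all these charts. So $W$ is smooth, and $\{t=0\}$ is a reduced normal crossing divisor which coincides with $\widetilde D$ near $K$. We may assume that $W$ is connected. Then $P$ does not vanish on any open subset of $W$.

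\medskip
\textit{Step 2.} Put $\kappa(E)=\ord_EP$ for $E\in S$, and $\kappa(E)=0$ for $E\notin S$. Thus $\kappa(E_0)=k$. For $E\in S$, the quotient $P/t^{\kappa(E)}$ restricts to a nonzero meromorphic section of $mH$ on the normalization $E^\nu$, which is smooth and projective. Its poles lie over the double locus of $\widetilde D$.

At a general point of the double locus we may write $t=x_0x_1$, where $\{x_0=0\}$ is a branch of $E$ and $\{x_1=0\}$ is a branch of a component $E'$, possibly equal to $E$. There $P$ is divisible by $x_0^{\kappa(E)}x_1^{\kappa(E')}$. So our section has order at least $\kappa(E')-\kappa(E)$ along the corresponding divisor of $E^\nu$. If $E=E_0$, it also has multiplicity at least $b$ at $y$, by \eqref{eq:arc}. Taking degrees and using \eqref{eq:mult}, we obtain
\begin{equation}\label{eq:superharmonic}
\Delta\kappa(E)\ge b\,\delta_{E_0}(E)-m\,(E\cdot H^r)\qquad(E\in S).
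\end{equation}

\medskip
\textit{Step 3.} Multiply \eqref{eq:superharmonic} by $g_S(E)\ge0$ and sum over $S$. Both $\kappa$ and $g_S$ vanish outside $S$, and $\Delta$ is symmetric. Hence
\[
k=\sum_{E\in S}\kappa(E)\,\Delta g_S(E)=\sum_{E\in S}g_S(E)\,\Delta\kappa(E)\ge g_S(E_0)\,b-C_S\,m .
\]
The proposition follows from \eqref{eq:arc}.
\end{proof}

\section{Positivity and algebraicity}

\begin{proof}[Proof of Theorem~\ref{thm:psef}]
Take test sections with $b/m\to\infty$, as in Lemma~\ref{lem:siegel}. Apply Proposition~\ref{prop:stable} at a general point of $T_i$. It gives a constant $C$, independent of the test section, with
\[
b\le c_i\ord_{T_i}\sigma+Cm .
\]
In particular $c_i>0$. Let $M=\sum_i(\ord_{T_i}\sigma)T_i$. Then $M\ge(b-Cm)R$, and $\sigma$ defines an injection
\[
\cO_X(M-2mH)\hookrightarrow\Sym^{[b]}\Omega_\cF .
\]
By Theorem~\ref{thm:slopes}(1), for every movable class $\alpha$,
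\[
(b-Cm)\,R\cdot\alpha-2m\,H\cdot\alpha\le b\,\mu_{\alpha,\max}(\Omega_\cF).
\]
Dividing by $b$ and passing to the limit proves (1).

If $\cF$ is not uniruled, then all Harder--Narasimhan slopes of $\Omega_\cF$ are non-negative by Theorem~\ref{thm:slopes}(2). So $K_\cF\cdot\alpha\ge\mu_{\alpha,\max}(\Omega_\cF)\ge R\cdot\alpha$, and (2) follows from Theorem~\ref{thm:slopes}(3). Finally, a uniruled foliation of rank one is algebraically integrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
At a singular point on $C$, the local holonomy of $C$ has finite order. So the ratio of the eigenvalues is rational, and it is negative because the singularity is reduced. By Mattei--Moussu \cite{MM80}, such a singularity with finite holonomy is analytically linearizable. Hence $C$ is a stable leaf. The Camacho--Sad formula \cite{CS82} gives $\deg B=-C^2$, so $c(C)=-hC^2$. By Theorem~\ref{thm:psef}, $C^2<0$ and $K_\cF-C/(h|C^2|)$ is pseudo-effective. It remains to intersect with $L$.
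\end{proof}

\begin{example}\label{ex:sharp}
Take a linear foliation with dense leaves on an abelian surface, and blow up a point. The exceptional curve $T$ is invariant and contains one singular point, with local first integral $xu$. Its regular part is simply connected, so $T$ is stable of conductance $1$. Since $K_\cF=T$, the divisor $K_\cF-(1+\epsilon)T$ is not pseudo-effective for any $\epsilon>0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:jouanolou}]
Choose a finite morphism $f:X\to\PP^n$ with $f^*\cO(1)=\cO_X(H)$. Let $\Sigma$ be the set of points at which $f$ is \'etale and which lie in $\pi(A^\circ\setminus\Exc\pi)$ for some stable leaf $A$ with $c(A)\le c$. For the first assertion it is enough to show that $f(\Sigma)$ lies on a hypersurface.

Let $\Sigma'\subset\Sigma$ be finite. By Proposition~\ref{prop:stable} there is a constant $C$, depending on $\Sigma'$, such that
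\[
\mult_y\sigma\ge(b-Cm)/c
\]
for all $y\in\Sigma'$ and all test sections. A nonzero component of $\sigma$ defines a divisor in $|(eb+2m)H|$. Its pushforward to $\PP^n$ has degree $(eb+2m)H^n$, and has multiplicity at least $(b-Cm)/c$ at each point of $f(\Sigma')$. We apply Theorem~\ref{thm:WS} and let $b/m\to\infty$. This shows that $f(\Sigma')$ lies on a hypersurface of degree at most $nec\,H^n$. The bound does not depend on $\Sigma'$, and the polynomials of bounded degree form a finite-dimensional space. So the same holds for $f(\Sigma)$.

If $X=\PP^n$ and $\cF$ has rank one and degree $d$, then $\Omega_\cF=\cO(d-1)$, and $d\ge1$ since $\cF$ is not algebraically integrable. We may take $f=\mathrm{id}$ and $e=d-1$. Each stable leaf is the closure of its points in $\Sigma$, and the second assertion follows.
\end{proof}

\begin{example}\label{ex:dense}
Let $E$ be an elliptic curve, and consider the regular foliation on $E\times E\times\PP^1$ generated by $\partial_1+\lambda\partial_2$, where $\lambda\in\PP^1$. Its leaves with $\lambda\in\Q$ are compact and their union is Zariski dense, but the foliation is not algebraically integrable. So the finiteness of holonomy cannot be dropped from Theorem~\ref{thm:jouanolou}.
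\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
We first prove that $\cF$ is algebraically integrable. If $G$ is finite, then $\widetilde D$ is a compact fibre of the map $\Phi$ constructed in the proof of Proposition~\ref{prop:network}. The nearby fibres are compact too. Their images in $X$ are algebraic by Chow's theorem, and they fill an open set, so we are done.

Assume that $G$ is infinite. It acts on the network of $\widetilde D$ with finitely many orbits of vertices and edges. The stabilizers of the vertices are finite, because the components of $\widetilde D$ are compact. So the network has bounded valency, its conductances take finitely many values, and it is quasi-isometric to $G$, hence to $\Z$ or $\Z^2$. By \S\ref{ss:networks} it is recurrent, and we may choose $S$ with $g_S(E_0)\ge eH^n+1$. Proposition~\ref{prop:network} and \eqref{eq:upper} now give
\[
(eH^n+1)\,b-C_S\,m\le(eb+2m)H^n
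\]
for every test section. Thus $b\le(C_S+2H^n)m$, and $\cF$ is algebraically integrable by Lemma~\ref{lem:siegel}.

It remains to show that $G$ is finite. Let $\varphi:X\dashrightarrow\PP^q$ be a dominant rational map which is constant on the leaves. Let $V\subset X$ be an irreducible subvariety of dimension $q$ which is smooth and transverse to $\cF$ at $y$. Then $\varphi|_V$ is generically finite, say of degree $\delta$. The group $G$ acts faithfully on the germ $(V,y)$. It preserves $\varphi|_V$, since $\varphi$ is constant on the general fibres of the maps \eqref{eq:semistable}. Finitely many distinct elements of $G$ take distinct values at a general point near $y$, and these values lie in one general fibre of $\varphi|_V$. Hence $|G|\le\delta$.
\end{proof}

\begin{remark}
Suppose that $q=1$, that $\cF$ is neither algebraically integrable nor uniruled, and that the normalizations of the components $D_i$ of $D$ have finite holonomy. The proof above shows that the network is infinite and not recurrent. Let $\rho_i$ be the effective resistance to infinity from a vertex over $D_i$. Using Proposition~\ref{prop:network} in the proof of Theorem~\ref{thm:psef} shows that $K_\cF-\sum_i\rho_iD_i$ is pseudo-effective.
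\end{remark}

\section{Volumes of foliations of rank one}\label{sec:volume}

In this section we keep the notation and the assumptions of Theorem~\ref{thm:volume}. Locally analytically, $X$ is the quotient of a smooth chart $U$ by a finite group acting freely in codimension one. On $U$ the induced foliation is generated by a vector field $\partial$, and it is lc because $U\to X$ is quasi-\'etale. Hence the linear part of $\partial$ at each of its zeros is not nilpotent \cite[Fact I.ii.4]{MP13}.

The points $p_j$ are smooth points of $X$ and isolated singular points of $\cF$. So a curve through one of them is contained neither in $\Sing X$ nor in $\Sing\cF$.

\subsection{Invariant curves}

\begin{lemma}\label{lem:invariant}
Let $\Gamma$ be an irreducible invariant curve with a total of $\beta\ge1$ branches at the points $p_j$. Then $K_\cF\cdot\Gamma\ge\beta/\nu$. Moreover, each branch at $p_j$ has multiplicity at most $w_j$.
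\end{lemma}

\begin{proof}
Let $o$ be a point of the normalization of $\Gamma$, with local coordinate $t$. Let $l\geq 1$ be minimal such that the branch lifts to a chart $U$ after the substitution $t=\tau^l$. The lift is the normalization of an invariant branch in $U$, and $\partial$ restricts to a unit times $\tau^{i}\partial_\tau$ for some $i\ge0$. Writing the dual form $d\tau/\tau^i$ in terms of $t$, we obtain
\[
K_\cF\cdot\Gamma=2g-2+\sum_o d_o,\qquad d_o=1+\frac{i-1}{l},
\]
where $g$ is the geometric genus of $\Gamma$.

If $i=0$, then $d_o=1-1/l$. If $i\ge1$, then $\partial$ vanishes at the centre of the lifted branch. Some element of the local group fixes this centre and acts on $\tau$ by a primitive $l$-th root of unity $\xi$. It multiplies $\partial$ by a unit whose value at the centre is $\xi^{\pm(i-1)}$. Multiplication by this value permutes the nonzero eigenvalues of the linear part of $\partial$, so it has order at most $n$. Thus $(i-1)/l$ has denominator at most $n$. In all cases,
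\[
d_o\in\{0,\tfrac12,\tfrac23,\tfrac34,\dots\}\cup\{1\}\cup[1+\tfrac1n,\infty).
\]

An invariant branch at $p_j$ is the closure of an orbit of the linear $\C^*$-action. Its nonzero coordinates have weights of the same sign. If $a$ is their greatest common divisor, it is parametrized by $x_k=\text{const}\cdot\tau^{|a_k|/a}$. So its multiplicity is at most $w_j$, and $d_o=1$. Therefore
\[
K_\cF\cdot\Gamma=\beta-2+2g+{\sum}'d_o,
\]
where the sum runs over the remaining points. This number is positive by assumption. If $\beta\ge3$, it is at least $\beta/3$. If $\beta=2$, it is at least $1/2$. If $\beta=1$ and $g\ge1$, it is at least $1$. If $\beta=1$ and $g=0$, it is at least $1/n$, $1/6$ or $1/2$, according as the sum has one, two, or more nonzero terms.
\end{proof}

\subsection{Non-invariant curves}

\begin{lemma}\label{lem:noninvariant}
Let $\Gamma$ be an irreducible curve which is not invariant and passes through some $p_j$. Then
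\[
\sum_j\frac{\mult_{p_j}\Gamma}{2w_j}\le(2\nu+1)\,K_\cF\cdot\Gamma .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} Choose a finite morphism $\gamma:C\to\Gamma$ from a smooth projective curve, sufficiently ramified over $\Gamma\cap\Sing X$ that it lifts locally to the charts. The local generators $\partial$ then define a line bundle $\gamma^*K_\cF$ on $C$, of degree $\theta=\deg\gamma\cdot(K_\cF\cdot\Gamma)\ge0$. For $o\in\gamma^{-1}(p_j)$, let $\mu_o$ be the order at $o$ of the pullback of the maximal ideal of $p_j$, and put $\rho_o=\mu_o/2w_j$. Then
\[
\rho:=\sum_o\rho_o=\deg\gamma\cdot\sum_j\frac{\mult_{p_j}\Gamma}{2w_j}.
\]
We must show that $\rho\le(2\nu+1)\theta$. We may assume that $\eta:=\rho-\theta$ is positive.

Let $Z\subset C\times X$ be the Zariski closure of the set of pairs $(t,x)$ such that $t$ is general and $x$ lies in a small plaque through $\gamma(t)$. It is irreducible, has dimension at least two, and contains the graph $C_0$ of $\gamma$.

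\medskip
\textit{Step 2.} We bound the number of sections of line bundles on $Z$. Let $L$ be a line bundle on $Z$ with $L\cdot C_0\ge0$, and let $s\ne0$ be a section of $mL$. Near a point of $C_0$, represent $s$ by a holomorphic function on $C\times U$, and lift $\gamma$ to $U$. Then
\begin{equation}\label{eq:flow}
s\bigl(t,\exp(z\partial)\gamma(t)\bigr)=\sum_{i\ge b}(\partial^is)(t,\gamma(t))\,\frac{z^i}{i!},
\end{equation}
where $b<\infty$ is the order of vanishing of $s$ at $\gamma(t)$ along the plaque, for general $t$. The first coefficients $(\partial^bs)(t,\gamma(t))$ glue to a nonzero holomorphic section $\sigma$ of $mL|_{C_0}+b\,\gamma^*K_\cF$.

Let $t$ be a coordinate at $o\in\gamma^{-1}(p_j)$, and use the linear coordinates at $p_j$. Then $\exp(z\partial)\gamma(t)=(\gamma_i(t)e^{a_iz})_i$, with $\ord_t\gamma_i\ge\mu_o$. So the coefficient of $t^k$ in \eqref{eq:flow} is a Laurent polynomial in $e^z$ with exponents in $[-w_jk/\mu_o,\,w_jk/\mu_o]$. If it is nonzero, it vanishes at $z=0$ to order at most $2w_jk/\mu_o$. As it vanishes to order at least $b$, we get $k\ge b\rho_o$. Hence $\ord_o\sigma\ge b\rho_o$.

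For fixed $b$, the sections $\sigma$ therefore lie in a line bundle of degree at most $m\,L\cdot C_0-b\eta$. Filtering by $b$, we find
\begin{equation}\label{eq:count}
h^0(Z,mL)\le\sum_{b\ge0}\max\{0,\;m\,L\cdot C_0-b\eta+1\}=\frac{(L\cdot C_0)^2}{2\eta}\,m^2+O(m).
\end{equation}

\medskip
\textit{Step 3.} Taking $L$ ample in \eqref{eq:count} shows that $Z$ is a surface. Let $F$ be the class of a fibre of $Z\to C$, and let $K$ be the pullback of $K_\cF$ to $Z$. The surface $Z$ is invariant under the local flows of $\partial$ acting on the second factor, so the components of its fibres are invariant curves. The fibre over a point of $\gamma^{-1}(p_j)$ has a component through $p_j$. Since $K_\cF$ is nef, Lemma~\ref{lem:invariant} gives $K\cdot F\ge1/\nu$.

For a rational number $a>0$, the $\Q$-divisor $L=K+aF$ is nef. Asymptotic Riemann--Roch and \eqref{eq:count} give
\[
\frac{2a}{\nu}\le K^2+2a\,K\cdot F=L^2\le\frac{(\theta+a)^2}{\eta}.
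\]
Thus $\eta\le\nu(\theta+a)^2/2a$. Letting $a$ tend to $\theta$ from above, we obtain $\eta\le2\nu\theta$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $\Gamma$ be an irreducible curve. If it contains no $p_j$, the first inequality holds because $K_\cF$ is nef. Otherwise it follows from Lemma~\ref{lem:invariant} or Lemma~\ref{lem:noninvariant}, according as $\Gamma$ is invariant or not.

Let $\pi:X'\to X$ be the blow-up of the points $p_j$, with exceptional divisors $E_j$. By the first inequality, $\pi^*K_\cF-\sum_j\epsilon_jE_j$ is nef. Hence
\[
0\le\Bigl(\pi^*K_\cF-\sum_j\epsilon_jE_j\Bigr)^n=K_\cF^n-\sum_j\epsilon_j^n.\qedhere
\]
\end{proof}

\end{document}
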